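\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ff}{\varphi}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\cont}[1]{\stackrel{#1}{\frown}}
\newcommand{\tolaw}{\stackrel{\mathrm{law}}{\longrightarrow}}
\newcommand{\head}[1]{\medskip\noindent\textit{#1}.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The invariance principle for free homogeneous sums]
{A short proof of the invariance principle\\ for free homogeneous sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the invariance principle for homogeneous sums of
free random variables due to Deya and Nourdin [\textit{Bernoulli}
\textbf{20} (2014) 586--603]. It needs only the definition of freeness and
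the Cauchy--Schwarz inequality, and avoids both the Lindeberg method and
hypercontractivity. We also show that the universality of the semicircular
law extends to mirror-symmetric kernels, which answers a question raised in
that paper.
\end{abstract}

\maketitle

\section{Introduction and background}

\noindent\textit{Motivation and aim}.
The subject of this note is the following result, which is Theorem~1.3 of
\cite{DN}. It is the free analogue, at the level of moments, of the invariance
principle of Mossel, O'Donnell and Oleszkiewicz \cite{MOO}. We write
$[n]=\{1,\ldots,n\}$; the terminology is recalled below.

\begin{theorem}[Deya--Nourdin]\label{thm:DN}
In a non-commutative probability space $(\mathcal{A},\ff)$, let
$X=(X_i)_{i\geq1}$ and $Y=(Y_i)_{i\geq1}$ each be a sequence of free, centered
random variables of variance one. Assume that their moments are uniformly
bounded, that is, $\sup_i\ff(|X_i|^r)$ and $\sup_i\ff(|Y_i|^r)$ are finite for
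every $r\geq1$. Let $d\geq1$, and let $f_N:[N]^d\to\R$ be kernels such that:
\begin{enumerate}
\item[(i)] $f_N(i_1,\ldots,i_d)=f_N(i_d,\ldots,i_1)$ (mirror symmetry);
\item[(ii)] $f_N(i_1,\ldots,i_d)=0$ unless $i_1,\ldots,i_d$ are distinct;
\item[(iii)] $\sum_{i_1,\ldots,i_d=1}^N f_N(i_1,\ldots,i_d)^2=1$.
\end{enumerate}
Put
\begin{align*}
Q_N(X)&=\sum_{i_1,\ldots,i_d=1}^N f_N(i_1,\ldots,i_d)\,X_{i_1}\cdots X_{i_d},\\
\Inf_i(f_N)&=\sum_{l=1}^d\ \sum_{j_1,\ldots,j_{d-1}=1}^N
f_N(j_1,\ldots,j_{l-1},i,j_l,\ldots,j_{d-1})^2,
\end{align*}
and $\tau_N=\max_{i\in[N]}\Inf_i(f_N)$. Then, for each $m\geq1$,
\[
\ff\bigl(Q_N(X)^m\bigr)-\ff\bigl(Q_N(Y)^m\bigr)=O\bigl(\tau_N^{1/2}\bigr).
\]
\end{theorem}

The proof in \cite{DN} follows the Lindeberg method, as do \cite{MOO} and
\cite{Kargin}. The $X_i$ are exchanged for the $Y_i$ one at a time, and each
exchange is expanded by a non-commutative binomial formula. The terms of order
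one and two cancel. The others are controlled by an iterated H\"older
inequality and a hypercontractive estimate, which itself rests on a calculus
of contractions along graphs. Simone's multidimensional extension
\cite{Simone} takes the same route, and we know of no other proof.

Our aim is to show that the two moments can be compared in one step. Expand
both into words in the variables. A word can contribute to the difference only
if each of its letters occurs at least twice and some letter $i$ occurs at
least three times. Freeze that letter and sum over the others by
Cauchy--Schwarz. The result is at most $\Inf_i(f_N)^{3/2}$, and the theorem
follows by summing over $i$.

\head{Free probability and notation}
Our general reference is \cite{NS}. A \emph{non-commutative probability space}
$(\mathcal{A},\ff)$ is a von Neumann algebra with a faithful normal tracial
state, and \emph{random variables} are its self-adjoint elements. The variables
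$X_1,X_2,\ldots$ are \emph{free} if
\begin{equation}\label{eq:free}
\ff\bigl((Z_1-\ff(Z_1))\cdots(Z_s-\ff(Z_s))\bigr)=0
\end{equation}
whenever $s\geq1$, each $Z_j$ is a polynomial in a single variable $X_{a_j}$,
and $a_j\neq a_{j+1}$ for $j<s$. Convergence in law means convergence of all
moments, and $\mathcal{S}(0,1)$ is the standard semicircular law.

For a \emph{word} $w=(w_1,\ldots,w_n)\in[N]^n$ we write
$X_w=X_{w_1}\cdots X_{w_n}$; the empty word gives $1$. The symbol $\|\cdot\|$
denotes the $\ell^2$ norm of a function on a finite set. Given $m$ and $d$,
we cut $[md]$ into the $m$ \emph{rows} $R_k=\{(k-1)d+1,\ldots,kd\}$. A
partition $\pi$ of $[md]$ is \emph{admissible} if each block has at least two
points and at most one point in each row. For
$x=(x_B)_{B\in\pi}\in[N]^\pi$, let $w(x)$ be the word having the letter $x_B$
at every position of $B$. Finally, for $w\in[N]^{md}$, set
\[
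F(w)=f_N(w|_{R_1})\cdots f_N(w|_{R_m}),
\qquad\text{so that}\qquad
Q_N(X)^m=\sum_{w\in[N]^{md}}F(w)X_w .
\]

\head{Main results}
We shall prove Theorem~\ref{thm:DN} in the following explicit form.

\begin{theorem}\label{thm:main}
In the setting of Theorem~\ref{thm:DN}, with assumption \textup{(i)} omitted,
fix $m\geq1$ and let $M\geq1$ be an upper bound for $|\ff(X_i^k)|$ and
$|\ff(Y_i^k)|$ over all $i\geq1$ and $k\leq m$. Then, for every $N$,
\begin{equation}\label{eq:main}
\bigl|\ff\bigl(Q_N(X)^m\bigr)-\ff\bigl(Q_N(Y)^m\bigr)\bigr|
\leq C\sum_{i=1}^N\Inf_i(f_N)^{3/2}\leq C\,d\,\tau_N^{1/2},
\end{equation}
where $C=2(md)^{md}(2M)^{(md)^2}$.
\end{theorem}

Such an $M$ exists because $|\ff(Z^k)|\leq\ff(|Z|^k)$ for every random variable
$Z$. Hence Theorem~\ref{thm:main} contains Theorem~\ref{thm:DN}.

From Theorem~\ref{thm:DN}, Deya and Nourdin derived a free version
\cite[Theorem~1.4]{DN} of the universality theorem of Nourdin, Peccati and
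Reinert \cite{NPR}. They needed fully symmetric kernels, and asked whether
mirror symmetry is enough. The inequality behind our proof shows that it is.

\begin{theorem}\label{thm:univ}
Let $d\geq2$, let the kernels $f_N$ satisfy \textup{(i)--(iii)}, and let
$S=(S_i)_{i\geq1}$ be free with law $\mathcal{S}(0,1)$. As $N\to\infty$, the
following are equivalent:
\begin{enumerate}
\item[(A)] $Q_N(S)\tolaw\mathcal{S}(0,1)$;
\item[(B)] $Q_N(X)\tolaw\mathcal{S}(0,1)$ for every sequence $X$ of free,
centered random variables with variance one and uniformly bounded moments.
\end{enumerate}
\end{theorem}

The ingredients of our argument are not new. Sorting words by their pattern of
repetitions is the idea of Speicher's proof of the free central limit theorem
(\cite{Speicher}, \cite[Lecture~8]{NS}). For classical homogeneous sums with
small influences, the method of moments goes back to de Jong \cite{deJong}.
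Lemma~\ref{lem:CS} below is a form of Finner's inequality \cite{Finner}, and is
essentially \cite[Lemma~3.3]{DN}; we prove it in a few lines. The closest
earlier argument is the proof of hypercontractivity in
\cite[Proposition~3.5]{DN}, which was suggested by Speicher and is related to
\cite{KS}. There, an expansion over partitions bounds the \emph{size} of a
moment, as one input to the Lindeberg scheme. Our observation is that, once a
block of three or more points is frozen, the expansion bounds the
\emph{difference} of two moments, so that the scheme is not needed. For $m=4$,
symmetric kernels and identically distributed variables, an exact comparison
with the semicircular case was obtained in \cite{NPPS}.

\head{Plan of the paper}
Section~\ref{sec:univ} treats Theorem~\ref{thm:univ}.
Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. It
uses nothing from Section~\ref{sec:univ} or from the literature, and may be
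read first.

\section{Universality for mirror-symmetric kernels}\label{sec:univ}

In this section $d\geq2$, the kernels satisfy (i)--(iii), and $X$ is as in (B).
We begin with two known facts.

\head{Contractions}
For $1\leq r\leq d-1$ and $u,v\in[N]^{d-r}$, set
\[
(f_N\cont{r}f_N)(u,v)=\sum_{j_1,\ldots,j_r=1}^N
f_N(u,j_1,\ldots,j_r)\,f_N(j_r,\ldots,j_1,v),
\]
and let $\rho_N=\max_{1\leq r\leq d-1}\|f_N\cont{r}f_N\|$. Theorems~1.3 and~1.6
of \cite{KNPS}, applied to the step functions defined by the $f_N$ (see
\cite[Section~2]{DN}), state that
\begin{equation}\label{eq:KNPS}
Q_N(S)\tolaw\mathcal{S}(0,1)\quad\Longleftrightarrow\quad\rho_N\to0 .
\end{equation}

\head{Free cumulants}
The free cumulant $\kappa_m(Z)$ is a universal polynomial in the first $m$
moments of $Z$, and conversely. The first two are the mean and the variance,
and $\mathcal{S}(0,1)$ is the law with $\kappa_2=1$ and all other cumulants
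zero. Call a non-crossing partition $\pi$ of $[md]$ \emph{connected} if
$\{[md]\}$ is the only non-crossing partition coarser than both $\pi$ and
$\{R_1,\ldots,R_m\}$. The formula for cumulants of products and the vanishing
of mixed cumulants \cite[Theorems~11.12 and~11.16]{NS} give
\begin{equation}\label{eq:cum}
\kappa_m(Q_N(X))=\sum_{\pi}\ \sum_{x\in[N]^\pi}F(w(x))
\prod_{B\in\pi}\kappa_{|B|}(X_{x_B}),
\end{equation}
where $\pi$ runs over the connected non-crossing partitions of $[md]$. By (ii)
and since $\kappa_1(X_i)=0$, only admissible $\pi$ contribute.

The next estimate adapts to general laws an argument used in \cite{KNPS} for
Wigner integrals and in \cite{BP} for free Poisson integrals.

\begin{proposition}\label{prop:cum}
For each $m\geq3$, one has $\kappa_m(Q_N(X))=O(\rho_N)$.
\end{proposition}

\begin{proof}
It suffices to bound the inner sum in \eqref{eq:cum} for one admissible,
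connected, non-crossing $\pi$. Like every non-crossing partition, $\pi$ has a
block that is an interval. Since $d\geq2$, admissibility forces this block to
be $\{kd,kd+1\}$ for some $k<m$. Write $P_j=\{kd+1-j,kd+j\}$, and let $r\leq d$
be the largest integer such that $P_1,\ldots,P_r$ are blocks of $\pi$. If $r=d$,
the interval $R_k\cup R_{k+1}$ is a union of blocks, which contradicts
connectedness as $m\geq3$. Thus $1\leq r\leq d-1$.

No other block is contained in $R_k\cup R_{k+1}$. Indeed, such a block would be
a pair $\{a,b\}$ with $a\in R_k$ and $b\in R_{k+1}$; choose one with $b-a$
minimal. As $\pi$ is non-crossing, the points strictly between $a$ and $b$ form
a union of blocks, and by minimality these are $P_1,\ldots,P_r$. Then
$\{a,b\}=P_{r+1}$, against the choice of $r$.

Now sum over $x_{P_1},\ldots,x_{P_r}$, whose weights $\kappa_2$ equal $1$. The
$k$th and $(k+1)$th factors of $F$ merge into $f_N\cont{r}f_N$, possibly with
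some arguments identified. Identifying arguments cannot increase the $\ell^2$
norm, so the merged factor has norm at most $\rho_N$. The other $m-2$ factors
have norm $1$. By the previous paragraph, each remaining variable $x_B$ appears
in at least two of these $m-1$ factors. The remaining cumulants are uniformly
bounded, so Lemma~\ref{lem:CS} below bounds the sum by a constant times
$\rho_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Statement (A) is a special case of (B). Conversely, assume (A), so that
$\rho_N\to0$ by \eqref{eq:KNPS}. For $m=1$ there is no admissible partition,
whence $\kappa_1(Q_N(X))=0$. For $m=2$ the only admissible non-crossing
partition is the nested pairing, whence
\[
\kappa_2(Q_N(X))=\sum_{i_1,\ldots,i_d=1}^N
f_N(i_1,\ldots,i_d)f_N(i_d,\ldots,i_1)=1 .
\]
All higher cumulants tend to $0$ by Proposition~\ref{prop:cum}, and (B) follows.
\end{proof}

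\noindent\textit{An example}.
It is shown in \cite[Section~2]{DN} that the cubic sums
\[
Q_N(X)=\frac{1}{\sqrt{2N-4}}\sum_{i=2}^{N-1}
\bigl(X_iX_1X_{i+1}+X_{i+1}X_1X_i\bigr)
\]
satisfy (A), although $\Inf_1(f_N)=1$ for all $N\geq3$. So universality fails
for mirror-symmetric kernels if one defines it, as in \cite{NPPS2}, by the
implication $\mathrm{(A)}\Rightarrow\tau_N\to0$. Theorem~\ref{thm:univ} shows
that these sums nevertheless satisfy (B).

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{General strategy}
We fix $m$ and $N$, and write $f=f_N$. The proof uses two elementary lemmas,
which are proved in Section~\ref{subsec:lemmas}.

\begin{lemma}\label{lem:words}
Let $w\in[N]^n$ be a word in which no letter occurs more than $m$ times.
\begin{enumerate}
\item[(a)] If some letter occurs exactly once, then $\ff(X_w)=\ff(Y_w)=0$.
\item[(b)] If no letter occurs more than twice, then $\ff(X_w)=\ff(Y_w)$.
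\item[(c)] In all cases, $|\ff(X_w)|$ and $|\ff(Y_w)|$ are at most $(2M)^{n^2}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:CS}
Let $g_1,\ldots,g_p$ be real functions, each having as its arguments some of
finitely many variables $x_v\in[N]$, $v\in V$. If every variable is an argument
of at least two of the functions, then
\[
\sum_{x\in[N]^V}|g_1\cdots g_p|\leq\|g_1\|\cdots\|g_p\| .
\]
Here $\|g_k\|^2$ is the sum of $g_k^2$ over the arguments of $g_k$ only; if it
has none, $\|g_k\|=|g_k|$.
\end{lemma}

\noindent\textit{Expansion}.
The quantity to be estimated is
\[
\Delta=\ff\bigl(Q_N(X)^m\bigr)-\ff\bigl(Q_N(Y)^m\bigr)
=\sum_{w\in[N]^{md}}F(w)\bigl(\ff(X_w)-\ff(Y_w)\bigr).
\]
Take a word $w$ whose term is not zero, and let $\pi$ be the partition of
$[md]$ that groups the positions carrying the same letter. By (ii), each block
has at most one point in each row, so no letter occurs more than $m$ times. By
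(a), $\pi$ has no singleton. By (b), some block has at least three points.
Let $\Pi$ be the set of admissible partitions with a block of at least three
points. We have shown that $w=w(x)$ for some $\pi\in\Pi$ and $x\in[N]^\pi$, so
(c) gives
\begin{equation}\label{eq:expansion}
|\Delta|\leq 2(2M)^{(md)^2}\sum_{\pi\in\Pi}\ \sum_{x\in[N]^\pi}|F(w(x))| .
\end{equation}

\head{Freezing one letter}
Fix $\pi\in\Pi$, a block $B\in\pi$ with $|B|\geq3$, and a value $x_B=i$. The
$k$th factor of $F(w(x))$ is then a function $g_k$ of the variables attached to
the other blocks that meet $R_k$. Distinct points of a row lie in distinct
blocks. Hence $g_k$ is $f$ itself if $B$ misses $R_k$, and is $f$ with one
argument set equal to $i$ otherwise. Consequently $\|g_k\|\leq1$ for all $k$,
and $\|g_k\|\leq\Inf_i(f)^{1/2}$ for at least three values of $k$. Every block
meets at least two rows, so Lemma~\ref{lem:CS} applies with
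$V=\pi\setminus\{B\}$ and yields
\[
\sum_{x\in[N]^\pi:\ x_B=i}|F(w(x))|\leq\Inf_i(f)^{3/2}.
\]
Sum this over $i$ and insert it in \eqref{eq:expansion}. Since
$|\Pi|\leq(md)^{md}$, we obtain the first inequality in \eqref{eq:main}. The
second holds because $\sum_i\Inf_i(f)=d$ by (iii). \qed

\subsection{Proofs of the two lemmas}\label{subsec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:words}]
We use induction on $n$, the case $n=0$ being trivial. Cut $w$ into maximal
runs of equal letters, so that $X_w=Z_1\cdots Z_s$ with $Z_j=X_{a_j}^{k_j}$ and
$a_j\neq a_{j+1}$. Expanding \eqref{eq:free} gives
\[
\ff(X_w)=\sum_{\emptyset\neq J\subseteq[s]}(-1)^{|J|+1}\,\ff(X_{w_J})
\prod_{j\in J}\ff\bigl(X_{a_j}^{k_j}\bigr),
\]
where $w_J$ is the shorter word obtained by deleting the runs indexed by $J$.
The same identity holds for $Y$.

(a) Let the letter $a$ occur exactly once. In each term, either it is deleted,
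which produces the factor $\ff(X_a)=0$, or it occurs exactly once in $w_J$.
So every term vanishes, and likewise for $Y$.

(b) Here all $k_j\leq2$, and no letter occurs more than twice in $w_J$. So the
identities for $X$ and $Y$ agree term by term.

(c) There are fewer than $2^n$ terms, each at most $(2M)^{(n-1)^2}M^n$ in
absolute value, and $n+(n-1)^2\leq n^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:CS}]
We use induction on $|V|$; if $V$ is empty, there is equality. Pick $v\in V$,
and suppose after relabeling that $x_v$ is an argument of $g_1$ and $g_2$. Put
$h_k=(\sum_{x_v}g_k^2)^{1/2}$ if $x_v$ is an argument of $g_k$, and $h_k=|g_k|$
otherwise. The arguments of $h_k$ are those of $g_k$ other than $x_v$, and we
have $|g_k|\leq h_k$ and $\|h_k\|=\|g_k\|$. By the Cauchy--Schwarz inequality,
\[
\sum_{x_v=1}^N|g_1\cdots g_p|
\leq\Bigl(\sum_{x_v=1}^N|g_1g_2|\Bigr)h_3\cdots h_p\leq h_1\cdots h_p .
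\]
The induction hypothesis, applied to $h_1,\ldots,h_p$ and $V\setminus\{v\}$,
finishes the proof.
\end{proof}

\end{document}
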